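\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\bar\lambda}
\newcommand{\ls}{\lambda_{\mathrm{spec}}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\Coin}{\mathsf{Coin}}
\newcommand{\Trial}{\mathsf{Trial}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Perfect Sampling for Long-Range Gibbs Point Processes\\ from a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

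\begin{document}
\maketitle

\begin{abstract}
We give a perfect sampling algorithm, with expected running time linear in the volume, for Gibbs point processes on $\R^d$ whose pair potential has an integrable tail and is either repulsive or has a hard core. The range may be infinite, no rate of decay is required, and outside a hard core the potential may be attractive. The only mixing assumption is a uniform spectral gap for the birth--death dynamics, and we show that this assumption is necessary for sampling by local queries. In particular, the algorithm applies to repulsive potentials with power-law tails up to the spectral threshold. For hard spheres and other computable repulsive potentials, a version with no tuning parameters is correct at every activity and takes linear time whenever the gap holds.
\end{abstract}

\section{Introduction}

A Gibbs point process is a random configuration of particles whose density with respect to a Poisson process is determined by an interaction energy. The basic example is the hard-sphere model, in which particles may not overlap. Most potentials used to describe real matter also have a tail that decays like a power of the distance, and many are partly attractive.

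A \emph{perfect sampler} outputs a configuration with exactly the Gibbs distribution after a random amount of time. The expected number of points in a box $\Lambda$ is of the order of its volume $|\Lambda|$, so the best possible expected running time is $O(|\Lambda|)$. Anand, G\"obel, Pappik and Perkins~\cite{AGPP} reached this bound for hard spheres under exponential strong spatial mixing. For repulsive potentials of finite range they obtained $|\Lambda|\log^{O(1)}|\Lambda|$, with an algorithm whose correctness depends on knowing the mixing constants. They asked whether one can weaken the exponential decay, allow unbounded range, dispense with knowledge of the constants, and allow attraction. G\"obel et al.~\cite{GJ} have since proved strong spatial mixing for exponentially decaying repulsive potentials up to a \emph{spectral threshold} $\ls$, but the perfect sampler they deduce is still confined to finite range.

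In this paper we obtain linear expected time for potentials of infinite range, assuming only a spectral gap. The potential may be attractive if it has a hard core. For computable repulsive potentials the algorithm needs no knowledge of the gap.

\subsection{Long-range potentials, spectral gaps, and perfect sampling}

Throughout, $|x|$ is the maximum norm on $\R^d$. A pair potential is a symmetric measurable function $\phi:\R^d\times\R^d\to\R\cup\{\infty\}$. Configurations are finite multisets of points, and $+$ denotes their union. We write
\[
 b(x,y)=b_x(y)=e^{-\phi(x,y)},\qquad b_\eta(y)=\prod_{x\in\eta}b(x,y).
\]
A configuration is \emph{feasible} if $b>0$ on all of its pairs. An \emph{activity function} is a bounded measurable $f\ge0$ with bounded support. Its partition function is
\[
 Z(f)=\sum_{k\ge0}\frac1{k!}\int\prod_{i=1}^k f(x_i)\prod_{i<j}b(x_i,x_j)\,dx_1\cdots dx_k .
\]
The Gibbs point process $\mu_f$ is the probability measure obtained by normalizing these weights. We write $\E_f$ and $\Var_f$ for expectation and variance with $\eta\sim\mu_f$.

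\begin{definition}
The potential $\phi$ is \emph{admissible} if both of the following hold.
\begin{enumerate}
\item $|b(x,y)-1|\le J(x-y)$, where $J(t)$ is a bounded nonincreasing function of $|t|$ with $0<\|J\|_1<\infty$.
\item Either $\phi\ge0$ (it is \emph{repulsive}), or for some $r>0$ we have $\phi(x,y)=\infty$ whenever $|x-y|<r$ (it has a \emph{hard core}).
\end{enumerate}
\end{definition}

For admissible $\phi$ we fix a constant $A\ge1$ with $b_\eta(y)\le A$ for all feasible $\eta$ and all $y$. In the repulsive case $A=1$. In the hard-core case $A$ exists because sums of $J$ over $r$-separated sets are bounded.

Given $\lambda>0$, let $\F$ be the set of activity functions $f$ such that $f\le\lambda b_\xi$ for some feasible $\xi$. This class encodes all regions, all boundary conditions and all activities up to $\lambda$. For repulsive $\phi$ it is the class $\{f\le\lambda\}$ used in the definition of strong spatial mixing. Every $f\in\F$ is at most $\bl:=\lambda A$.

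\begin{definition}
Let $\nabla_yu(\eta)=u(\eta+y)-u(\eta)$. The measure $\mu_f$ has \emph{gap} $\gamma$ if, for all bounded measurable $u$,
\[
 \gamma\Var_f(u)\le\cE_f(u):=\int f(y)\,\E_f\big[b_\eta(y)(\nabla_yu)^2\big]\,dy .
\]
The potential has a \emph{uniform gap up to $\lambda$} if one $\gamma>0$ works for all $f\in\F$.
\end{definition}

We work in the real RAM model. Arithmetic, $\exp$, $\log$, rounding, uniform random numbers and evaluations of $\phi$ have unit cost. So do evaluating $J$ and its tail integrals, and sampling from the density $J/\|J\|_1$. Boxes are $\Lambda=[0,\ell)^d$ with $\ell\ge1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\phi$ be admissible with a uniform gap $\gamma$ up to $\lambda$. There is a perfect sampling algorithm for $\mu_{\lambda\one_\Lambda}$ with expected running time $O(|\Lambda|)$. The parameters of the algorithm and the implied constant depend only on $d,J,r,A,\lambda$ and $\gamma$.
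\end{theorem}

To give explicit ranges, follow~\cite{GJ} and define $\ls\in(0,\infty]$ by
\[
 \ls^{-1}=\sup_{\|h\|_2\le1}\iint(b(x,y)-1)h(x)h(y)\,dx\,dy .
\]
We say that strong spatial mixing holds with rate $\vartheta$ if, for all $f,f'\le\lambda$ and bounded $S$, the projections of $\mu_f$ and $\mu_{f'}$ to $S$ are within total variation distance $|S|\,\vartheta(\operatorname{dist}(S,\operatorname{supp}(f-f')))$.

\begin{corollary}\label{cor:range}
An admissible potential has a perfect sampler with expected running time $O(|\Lambda|)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\lambda<\ls/A$. For repulsive potentials this is $\lambda<\ls$.
\item[(ii)] $\phi$ is repulsive, has finite range, and satisfies strong spatial mixing with a nonincreasing rate $\vartheta$ such that $\int_{\R^d}\vartheta(|t|)\,dt<\infty$.
\end{enumerate}
\end{corollary}

Case (ii) contains the running time bounds of~\cite{AGPP} and removes the logarithmic factors. Case (i) covers the soft spheres $\phi=\|x-y\|_2^{-\alpha}$ for every $\alpha>d$, and the Lennard-Jones potential with a hard core for $d\le5$. If $1-e^{-\phi}=(1+\|x-y\|_2^2)^{-\alpha/2}$ with $\alpha>d$, then this kernel is positive definite, $\ls=\infty$, and the sampler takes linear time at every activity.

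The proof goes through an equivalence, which also shows that the gap is the weakest hypothesis under which local sampling is possible. Define
\[
 \kappa_f(x)=\frac{Z(fb_x)}{Z(f)}=\E_f\,b_\eta(x),\qquad
 U_f(x,y)=b(x,y)\,\E_f[b_\eta(x)b_\eta(y)]-\kappa_f(x)\kappa_f(y).
\]
Thus $f\kappa_f$ is the density of $\mu_f$, and $f(x)f(y)U_f(x,y)$ is its truncated pair correlation.

\begin{theorem}\label{thm:equiv}
For admissible $\phi$ and $\lambda>0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ has a uniform gap up to $\lambda$.
\item[(b)] There is $w\in L^1(\R^d)$ with $|U_f(x,y)|\le w(y-x)$ for all $f\in\F$ and $x,y\in\R^d$.
\item[(c)] There is an algorithm that, for all $f\in\F$ and $x$ with $f(x)>0$, flips a coin of bias $\kappa_f(x)/(A+1)$. It accesses $f$ only through independent coins of bias $f(y)/\bl$ at points $y$ of its choice, and it uses $O(1)$ of them in expectation, uniformly in $f$ and $x$.
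\end{enumerate}
\end{theorem}

\begin{remark}
The envelope $J$ in Theorem~\ref{thm:main} cannot be replaced by a bound on the temperedness constant $C_\phi=\sup_x\int|b(x,y)-1|\,dy$. Split $\Lambda$ into unit cells, and let $\phi_{ij}$ be infinite between cells $i\ne j$ and zero elsewhere. These potentials and $\phi\equiv0$ have $C_\phi\le1$, hence $\ls\ge1$, and so they have gap $1-\lambda$ for $\lambda<1$ (Section~\ref{sec:gap}). Suppose one sampler is perfect for all of them, and run it on $\phi\equiv0$. If its output meets cells $i$ and $j$, it has almost surely evaluated $\phi$ between them, since otherwise the same run occurs for $\phi_{ij}$. It therefore needs $\Omega(|\Lambda|^2)$ expected time.
\end{remark}

\subsection{Hard spheres and other repulsive potentials}

The algorithm of Theorem~\ref{thm:main} is given $\gamma$. For repulsive potentials this can be avoided. Call $\phi$ \emph{computable} if, given a cube $Q$ and $\epsilon>0$, one can compute a step function on a grid that is within $\epsilon$ of $b$ in $L^2(Q\times Q)$, in time depending only on $\epsilon$ and the side of $Q$. Hard spheres, soft spheres, and the Strauss and Gaussian core models are computable.

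\begin{theorem}\label{thm:free}
Let $\phi$ be admissible, repulsive and computable. There is an algorithm that, given only $\phi,J,\lambda$ and $\Lambda$, terminates almost surely and outputs a sample from $\mu_{\lambda\one_\Lambda}$. If $\phi$ has a uniform gap up to $\lambda$, its expected running time is $O(|\Lambda|)$.
\end{theorem}

The hard-sphere sampler of~\cite{AGPP} is also correct at every activity, but its running time bound needs an update radius chosen in terms of the mixing constants.

\subsection{Related work and future directions}

\subsubsection*{Related work}
Dominated coupling from the past~\cite{KM} samples locally stable processes exactly and is efficient at low activity. Approximate samplers for repulsive potentials of arbitrary range appear in~\cite{FGKKP}, and near-linear mixing for exponentially decaying ones in~\cite{GJ}. The gap in Corollary~\ref{cor:range}(i) is essentially due to Kondratiev, Kuna and Ohlerich~\cite{KKO}. Kuchukova, Vempala and Zhang~\cite{KVZ} derive a gap from strong spatial mixing. We include short proofs in the form needed here. They follow the localization method~\cite{CE,KVZ} and the trickle-down argument of~\cite{CCCYZ}.

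The closest algorithmic work concerns discrete spin systems. Building on the recursive sampler of Anand and Jerrum~\cite{AJ}, Davies and Tan~\cite{DT} and Liu, Wang, Yin and Zhou~\cite{LWYZ} sample a marginal by making a local approximation and recursively sampling its rescaled error. We use the same principle. Their recursions contract because of tree uniqueness, or because of coupling independence at a cost polynomial in the maximum degree. Here all pairs of points may interact and the activity may be far above the tree threshold, so we need a different recursion (Lemma~\ref{lem:expansion}). We also use a variant of the identity of Michelen and Perkins~\cite{MP}, Huber's Bernoulli factory and local correctness principle~\cite{H1,H2}, and thinning of distant interactions as in~\cite{KK}.

The usual route from a gap to decay of correlations uses finite speed of propagation. As Henderson and Menz~\cite{HM} note in their study of long-range lattice systems, it need not give summable correlations for algebraic tails. Our proof of (a)$\Rightarrow$(b) uses a local energy inequality instead, in the spirit of Caccioppoli inequalities for particle systems~\cite{GGM} and of Sj\"ostrand's proof of Wiener's lemma~\cite{Sj}.

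\subsubsection*{Future directions}
We do not treat stable potentials that are attractive and have no hard core, such as the pure Lennard-Jones potential. Boundary conditions then make the activity unbounded, so the question of~\cite{AGPP} about stable potentials is answered only in the hard-core case. Outside the setting of Theorem~\ref{thm:free}, our algorithm needs a valid lower bound on the gap. Finally, our constants are far too large for practical use.

\subsection{Outline of the paper}
Section~\ref{sec:idea} explains the idea and Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:alg}--\ref{sec:eff} construct and analyze the sampler under condition (b). Section~\ref{sec:gap} derives (b) from the gap and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:equiv} and Corollary~\ref{cor:range}. Section~\ref{sec:free} proves Theorem~\ref{thm:free}.

\section{Intuitive idea behind the algorithm}\label{sec:idea}

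A sample from $\mu_f$ can be grown one point at a time, provided that we can flip coins of bias proportional to $\kappa_g(x)$ for $g\in\F$. Restricting $g$ to a large cube $W$ around $x$ changes $\kappa_g(x)$ by a small \emph{residual}, and the restricted model can be sampled by rejection. Suppose a routine $\Res$ returns $\pm\delta$ with mean equal to the residual. Then an exact coin needs only $O(\delta)$ calls to $\Res$ on average, so exact coins are cheap enough to use inside $\Res$ itself.

The routine $\Res$ uses them to sample the process in a smaller cube $B\subset W$. Once $B$ is sampled, a point deep inside $B$ feels the remaining randomness only through the tail of $J$. Its residual is then a combination of other residuals with small total weight.

Sampling $B$ creates error terms, because the full and the restricted process add points at slightly different rates. These terms are residuals too, and their total weight is bounded but not small. However, each of them refers to a \emph{later time} of the sampling process, so a chain of $j$ of them carries a factor $1/j!$. The chains are summable and rarely travel far from $x$. For large $B$ and small $\delta$, one call to $\Res$ therefore makes at most $1/2$ recursive calls on average. No step compares a decay rate with the volume of $B$, which is why integrability suffices.

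\section{Preliminaries}\label{sec:prelim}

\subsection{Gibbs point processes}

If $f\in\F$ and $0\le g\le f$, then $g\in\F$. If $\tau$ is feasible and $f>0$ on $\tau$, then $fb_\tau\in\F$. Under $\mu_f$, given $\eta\setminus Q=\zeta$, the configuration $\eta\cap Q$ has law $\mu_{f\one_Qb_\zeta}$. The defining series gives the Georgii--Nguyen--Zessin identity
\begin{equation}\label{eq:gnz}
 \E_f\sum_{y\in\eta}u(y,\eta-y)=\int f(y)\,\E_f[b_\eta(y)u(y,\eta)]\,dy=\int f(y)\kappa_f(y)\,\E_{fb_y}u(y,\eta)\,dy .
\end{equation}
Let $f_s$ be an affine path of activity functions with derivative $\dot f$, and let $u$ grow at most polynomially in the number of points. Differentiating the series gives
\begin{align}
 \tfrac{d}{ds}\log Z(f_s)&=\int\dot f(y)\kappa_{f_s}(y)\,dy,\label{eq:dZ}\\
 \tfrac{d}{ds}\E_{f_s}u&=\int\dot f(y)\kappa_{f_s}(y)\big(\E_{f_sb_y}u(\eta+y)-\E_{f_s}u(\eta)\big)\,dy.\label{eq:dE}
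\end{align}
Put $I_f(x,y)=b(x,y)\kappa_{fb_y}(x)-\kappa_f(x)$, so that $U_f(x,y)=\kappa_f(y)I_f(x,y)$. Taking $u=b_\eta(x)$ in \eqref{eq:dE} gives
\begin{equation}\label{eq:dk}
 \tfrac{d}{ds}\kappa_{f_s}(x)=\int\dot f(y)\,U_{f_s}(x,y)\,dy .
\end{equation}

\begin{lemma}\label{lem:log}
For an activity function $g$ and a point $y$, put $m=\min(1,b_y)$ and
\[
 g_{s,z}=\begin{cases}g\cdot(m+s(1-m))&\text{if }b(y,z)<1,\\ g\cdot(m+s(b_y-m))&\text{otherwise.}\end{cases}
\]
Then $\log\kappa_g(y)=\int_0^1\!\int g(z)(b(y,z)-1)\,\kappa_{g_{s,z}}(z)\,dz\,ds$. In particular, for $g\le\bl$,
\[
 \kappa_-:=e^{-A\bl\|J\|_1}\le\kappa_g\le A .
\]
\end{lemma}
\begin{proof}
Integrate \eqref{eq:dZ} from $gm$ to $gb_y$ and from $gm$ to $g$, and subtract. The bound $\kappa\le A$ holds for every activity function, because Gibbs configurations are feasible. Inserting it in the identity gives the lower bound.
\end{proof}

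For $f\in\F$ and a cube $B$, the \emph{birth process of $f$ in $B$} is the process $(\sigma_t)_{0\le t\le1}$ that starts from $\sigma_0=\emptyset$ and adds a point at $y\in B$ at rate
\[
 f(y)\,b_{\sigma_t}(y)\,\kappa_{f_t}(y)\,dy,\qquad\text{where } f_t=f\cdot(1-t\one_B)\,b_{\sigma_t}.
\]
Almost surely $\sigma_t$ is feasible and $f>0$ on it. Hence $fb_{\sigma_t}$ and $f_t$ lie in $\F$, and the rates are bounded.

\begin{lemma}\label{lem:birth}
Let $u$ grow at most polynomially and put $G(t,\sigma)=\E_{f(1-t\one_B)b_\sigma}u(\sigma+\eta)$. Then $G(t,\sigma_t)$ is a martingale. In particular, $b_{\sigma_t}(x)\kappa_{f_t}(x)$ is a martingale for every $x$, and if $f$ vanishes outside $B$ then $\sigma_1\sim\mu_f$.
\end{lemma}
\begin{proof}
By \eqref{eq:dE},
\begin{equation}\label{eq:dG}
 (\partial_tG)(t,\sigma_t)=-\int_Bf(y)b_{\sigma_t}(y)\kappa_{f_t}(y)\big(G(t,\sigma_t+y)-G(t,\sigma_t)\big)\,dy .
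\end{equation}
This cancels the jump term in Dynkin's formula. For the second claim take $u=b_\eta(x)$. For the third, $f_1=0$ gives $G(1,\sigma_1)=u(\sigma_1)$.
\end{proof}

\subsection{Bernoulli factories}

An \emph{estimator of $\theta$ with range $a$} is a randomized procedure whose output lies in $[-a,a]$ and has mean $\theta$. Separate runs are independent. We use the following theorem of Huber~\cite{H1}. For $C>1$ and $\epsilon\in(0,1)$ there is an algorithm that, given coins of any unknown bias $p$ with $Cp\le1-\epsilon$, flips a coin of bias $Cp$ using at most $9.5\,C/\epsilon$ coins in expectation. It does constant work per coin.

\begin{lemma}\label{lem:factory}
Let $X$ be an estimator of $\theta$ with range $a$, and let $0<\delta\le a$.
\begin{enumerate}
\item[(i)] If $\E|X|\le\delta/4$, then $\theta$ has an estimator with values $\pm\delta$ that runs $X$ at most $38a/\delta$ times in expectation.
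\item[(ii)] If $|\theta|\le\delta/8$, the same holds with $O((a/\delta)^3)$ runs.
\item[(iii)] $e^\theta$ has an estimator with values in $[0,e^a]$ that runs $X$ $2a$ times in expectation.
\item[(iv)] If $\theta\ge\epsilon a$ with $\epsilon\in(0,1)$, a coin of bias $\theta/a$ can be flipped with at most $19/\epsilon$ runs in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose a fair sign $\pm$. One run of $X$ yields a coin of bias $\E X^\pm/a$, where $X^\pm$ are the positive and negative parts. Huber's algorithm with $C=2a/\delta$ and $\epsilon=1/2$ turns it into a coin of bias $2\E X^\pm/\delta\le1/2$. On heads return $\delta$ times the chosen sign. On tails return $\delta$ times a fresh fair sign. The mean is $\E X^+-\E X^-$.

(ii) The average of $\lceil64a^2/\delta^2\rceil$ runs satisfies the hypothesis of (i).

(iii) Return $e^a\prod_{i=1}^N(X_i+a)/(2a)$, where $N$ is Poisson with mean $2a$.

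(iv) One run yields a coin of bias $(1-\theta/a)/2$. Apply Huber's algorithm with $C=2$ and return the opposite outcome.
\end{proof}

\section{The algorithm}\label{sec:alg}

In Sections~\ref{sec:alg}--\ref{sec:eff} we assume condition (b) of Theorem~\ref{thm:equiv}. The algorithm has four constant parameters $R,n,\delta,R'$, which are chosen in Section~\ref{sec:par}. Let $W_x=\{y:|y-x|\le R'\}$ and define the residual
\[
 D(f,x)=\kappa_f(x)-\kappa_{f\one_{W_x}}(x).
\]

\subsection{Basic routines}

The routines access a base function $f^\circ\in\F$ through \emph{queries}. A query at $y$ is an estimator of $f^\circ(y)$ with values in $[0,q]$, for a constant $q\ge1$.

An \emph{input} is a pair $(f,x)$ with $f(x)>0$ and $f=f^\circ m$. Here $m$ is stored as an explicit product of factors and satisfies $0\le m\le b_\tau$ for some feasible $\tau$ on which $f^\circ>0$. Such an $f$ lies in $\F$. Its form is preserved when we multiply by an explicit function bounded by $1$, or by one bounded by $b_y$ where $f(y)>0$. Put $q_1=qA^2$. One query gives an estimator $\tilde f(y)\in[0,q_1]$ of $f(y)$, even if $f$ carries one further arbitrary factor $b_z$. If $\tilde f(y)\ne0$, then almost surely $f(y)>0$.

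\paragraph{Direct estimators.}
For a cube $W$ of fixed size we sample $\mu_{f\one_W}$ by rejection. Draw a Poisson process of intensity $q_1$ on $W$ and keep each point $y$ with probability $\tilde f(y)/q_1$. Accept the result with probability equal to the product of $b$ over its pairs, divided by a constant upper bound on this product. Such a bound exists because either $b\le1$ or feasible configurations in $W$ have bounded size. The empty configuration is proposed and accepted with probability bounded below, so $O(1)$ rounds suffice in expectation. Evaluating $b_\eta(x)$ on such samples gives \emph{direct} estimators of $\kappa_{f\one_W}(x)$, with values in $[0,A]$, and of $I_{f\one_W}(x,y)$, with range $A^2$.

\paragraph{Exact coins.}
The routine $\Res(f,x)$, defined below, is meant to return $\pm\delta$ with mean $D(f,x)$. The routine $\Est(f,x)$ runs the direct estimator of $\kappa_{f\one_{W_x}}(x)$ and, with probability $\delta$, adds $\Res(f,x)/\delta$. If $\Res$ is correct, this estimates $\kappa_f(x)$ with range $A+1$. The routine $\Coin(f,x)$ applies Lemma~\ref{lem:factory}(iv) to $\Est(f,x)$ with $\epsilon=\kappa_-/(A+1)$, and so has bias $\kappa_f(x)/(A+1)$.

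\paragraph{Simulating the birth process.}
Draw a Poisson process of \emph{candidates} $(t,y)$ of intensity $q_1(A+1)$ on $[0,1]\times B$, and treat them in order of time. Using one query, let a candidate survive with probability $f(y)b_{\sigma_t}(y)/q_1$. If it survives, add $y$ when $\Coin(f_t,y)$ shows heads. This gives the rates of the birth process.

\medskip
The sampler for $\mu_{\lambda\one_\Lambda}$ simulates the birth process of $\lambda\one_\Lambda$ in $\Lambda$ and outputs $\sigma_1$. For each candidate it uses the current base function $f^\circ=\lambda\one_\Lambda b_{\sigma_t}$.

\subsection{Sampling the residual}

Given an input $(f,x)$, let $B=\{y:|y-x|\le R\}$ and $W=W_x$, and write $\hat g=g\one_W$ for any $g$. Put
\[
 \rho=q_1A^3,\qquad a_0=q_1(A+1)\|J\|_1,\qquad Y_*=Ae^{\rho|B|}\cdot e^{a_0}\cdot q_1(\|J\|_1+1),
\]
and let $J^\sharp(t)=J(t)\big(1+\tfrac{8A}{\delta}\one_{|t|>R'/3}\big)$. The routine $\Trial(f,x)$ runs as follows.

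\begin{enumerate}
\item Simulate the birth process $(\sigma_t)$ of $f$ in $B$. Put $g=f_1=f\one_{B^c}b_{\sigma_1}$.

\item Draw a Poisson process $(t_1,y_1),\dots,(t_j,y_j)$ of intensity $\rho$ on $[0,1]\times B$, ordered by time. Put $y_0=x$ and $y=y_j$. Let $\tilde I_i$ be the average of $n$ direct estimates of $I_{\hat f_{t_i}}(y_{i-1},y_i)$, and set
\[
 Y_1=e^{\rho|B|}\,b_{\sigma_1}(y)\prod_{i=1}^j\frac{\tilde f(y_i)\,b_{\sigma_{t_i}}(y_{i-1})\,\tilde I_i}{\rho}.
\]
If $Y_1=0$, return $0$.

\item Let $\theta=\log\kappa_g(y)$ and $\hat\theta=\log\kappa_{\hat g}(y)$, and draw $u$ uniformly from $[0,1]$. By Lemma~\ref{lem:log}, the following estimates $u\theta+(1-u)\hat\theta$ with range $a_0$. Draw $s$ uniformly from $[0,1]$ and $t\sim J/\|J\|_1$, put $z=y+t$, and return
\[
 \|J\|_1\,\tilde g(z)\,\frac{b(y,z)-1}{J(t)}\,\big[u\,\Est(g_{s,z},z)+(1-u)\one_W(z)\tilde\kappa\big].
\]
Here $\tilde\kappa$ is a direct estimate of $\kappa_{\hat g_{s,z}}(z)$, and the bracket is skipped if $\tilde g(z)=0$. Let $Y_2$ be the output of Lemma~\ref{lem:factory}(iii) applied to this estimator.

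\item Draw $s$ uniformly from $[0,1]$ and, by rejection, $t\sim J^\sharp/\|J^\sharp\|_1$. Put $z=y+t$, $h=g_{s,z}$ and
\[
 Y_3=\|J^\sharp\|_1\,\tilde g(z)\,\frac{b(y,z)-1}{J(t)},\qquad Y=Y_1Y_2Y_3 .
\]
With probability $1-|Y|/Y_*$, return $0$.

\item Let $\Delta=\kappa_{h\one_{W_z}}(z)-\one_W(z)\kappa_{\hat h}(z)$. Use direct estimators and Lemma~\ref{lem:factory}(ii) to obtain an estimate $T=\pm\delta$ of $\Delta\,J(t)/J^\sharp(t)$. Return
\[
 \operatorname{sign}(Y)\,Y_*\Big(T+\frac{J(t)}{J^\sharp(t)}\,\Res(h,z)\Big).
\]
\end{enumerate}

The routine $\Res(f,x)$ applies Lemma~\ref{lem:factory}(i) to $\Trial(f,x)$ with $a=2\delta Y_*$.

All recursive calls are made on valid inputs. Indeed, $Y_1\ne0$ forces $f(y)b_{\sigma_1}(y)>0$, so $g_{s,z}$ has the required form. Moreover, $g(z)>0$ and $s>0$ imply $g_{s,z}(z)>0$.

\subsection{Choice of parameters}\label{sec:par}

For integrable $\psi\ge0$, let $\exp_*\psi=\sum_{j\ge0}\psi^{*j}/j!$, where $\psi^{*0}$ is the unit mass at $0$. This measure has mass $e^{\|\psi\|_1}$ and depends continuously on $\psi\in L^1$ in total variation. Put
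\[
 \psi=\frac{\bl A}{\kappa_-}\,w+\frac{\bl A^3}{\sqrt n}\one_{|\cdot|\le2R},\qquad
 C_0=A\bl e^{a_0},\qquad C_R=\frac{19q_1(A+1)^2|B|}{\kappa_-}+2a_0 .
\]
First choose $R$ and $n$ so that
\begin{equation}\label{eq:P1}
 C_0\int_{|t|>R}\big((\exp_*\psi)*J\big)(t)\,dt\le\frac1{800}.
\end{equation}
To do so, take $R$ so large that the inequality is strict without the second term of $\psi$, and then take $n$ large. Next choose $\delta\le1$ so that
\begin{equation}\label{eq:P2}
 76\,Y_*C_R\,\delta\le\tfrac14 .
\end{equation}
Note that $Y_*$ and $C_R$ do not depend on $\delta$ or $R'$. Finally choose $R'\ge3R$ so that
\begin{equation}\label{eq:P3}
 \bl\int_{|t|>R'/3}w(t)\,dt\le\frac\delta8,\qquad \|J^\sharp-J\|_1\le\min\Big(1,\frac{e^{-\|\psi\|_1}}{800\,C_0}\Big).
\end{equation}
The three factors of $Y_*$ then bound $|Y_1|$, $|Y_2|$ and $|Y_3|$, so Step~4 is well defined.

\section{Proof of correctness}\label{sec:cor}

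We start with the identity behind Step~2.

\begin{lemma}\label{lem:expansion}
Let $(\sigma_t)$ be the birth process of $f$ in $B$, and put
\[
 X_t(y)=b_{\sigma_t}(y)\big(\kappa_{f_t}(y)-\kappa_{\hat f_t}(y)\big),\qquad
 K_t(y,y')=f(y')\,b_{\sigma_t}(y)\,I_{\hat f_t}(y,y').
\]
Then, with $y_0=x$,
\[
 D(f,x)=\sum_{j\ge0}\ \int_{0<t_1<\dots<t_j<1}\int_{B^j}\E\Big[X_1(y_j)\prod_{i=1}^jK_{t_i}(y_{i-1},y_i)\Big]\,d\mathbf y\,d\mathbf t .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:birth}, $b_{\sigma_t}(y)\kappa_{f_t}(y)$ is a martingale. Now consider $b_{\sigma_t}(y)\kappa_{\hat f_t}(y)$. At a birth at $y'$ it jumps by $b_{\sigma_t}(y)I_{\hat f_t}(y,y')$, and this birth has rate $f(y')b_{\sigma_t}(y')\kappa_{f_t}(y')$. Between births, its derivative is given by \eqref{eq:dG} with $\hat f$ in place of $f$. Since $\hat f=f$ on $B$, its drift is
\[
 \int_Bf(y')b_{\sigma_t}(y')\big(\kappa_{f_t}(y')-\kappa_{\hat f_t}(y')\big)\,b_{\sigma_t}(y)I_{\hat f_t}(y,y')\,dy'=\int_BK_t(y,y')X_t(y')\,dy'.
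\]
Therefore
\[
 X_s(y)=\E\Big[X_1(y)+\int_s^1\!\!\int_BK_t(y,y')X_t(y')\,dy'\,dt\ \Big|\ (\sigma_{s'})_{s'\le s}\Big].
\]
Start from $X_0(x)=D(f,x)$ and substitute this equation into itself, using the tower property. As $K$ and $X$ are bounded, the remainder after $j$ substitutions is $O(C^j/j!)$ for a constant $C$.
\end{proof}

To analyze one level of the recursion, we answer recursive calls by an \emph{ideal oracle}. On input $(f,x)$ it returns an independent $\pm\delta$ with mean $D(f,x)$. By \eqref{eq:dk}, condition (b) and \eqref{eq:P3},
\begin{equation}\label{eq:close}
 |\kappa_{h'}(z)-\kappa_{h''}(z)|\le\delta/8\quad\text{if $h',h''\le h\in\F$ and $h'=h''$ within distance $R'/3$ of $z$.}
\end{equation}
In particular $|D|\le\delta/8$, so the ideal oracle exists.

We also track where calls and queries occur. A finite measure $\nu$ is a \emph{profile} for the calls (or queries) of a routine if, on every input $(f,x)$ and for every base function, the expected number of them located in any Borel set $S$ is at most $\nu(S-x)$. If a routine is repeated until a stopping time, Wald's identity multiplies its profile by the bound on the expected number of runs.

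\begin{lemma}\label{lem:level}
Suppose the recursive calls of $\Res(f,x)$ are answered by the ideal oracle. Then it terminates almost surely and returns $\pm\delta$ with mean $D(f,x)$. Its calls have a profile $\nu_1$ of mass at most $1/2$, and its queries have a profile $\nu_0$.
\end{lemma}
\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:factory}(ii) in Step~5. If $|t|\le R'/3$, then $|z-x|\le2R'/3$, so both $W$ and $W_z$ contain all points within $R'/3$ of $z$. Hence $|\Delta|\le\delta/8$ by \eqref{eq:close}. If $|t|>R'/3$, then $|\Delta|\le A$ and $J(t)/J^\sharp(t)\le\delta/(8A)$.

Next we compute the mean of a trial. Condition on Steps 1 and~2. The parenthesis in Step~5 has mean
\[
 \frac{J(t)}{J^\sharp(t)}\big(\Delta+D(h,z)\big)=\frac{J(t)}{J^\sharp(t)}\big(\kappa_h(z)-\one_W(z)\kappa_{\hat h}(z)\big).
\]
By Lemma~\ref{lem:log}, applied to $g$ and to $\hat g$, its product with $Y_3$ has mean $\theta-\hat\theta$. The factor $Y_2$ is independent of this product. So the trial has conditional mean
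\[
 Y_1\,(\theta-\hat\theta)\int_0^1e^{u\theta+(1-u)\hat\theta}\,du=Y_1\big(\kappa_g(y)-\kappa_{\hat g}(y)\big).
\]
The ordered points of Step~2 have density $e^{-\rho|B|}\rho^j$. Given these points and $(\sigma_t)$, the numerators in $Y_1$ are independent with means $K_{t_i}(y_{i-1},y_i)$. By Lemma~\ref{lem:expansion}, the trial has mean $D(f,x)$.

We now bound $|Y|$. We have $\E|\tilde I_i|\le w(y_i-y_{i-1})/\kappa_-+A^2/\sqrt n$, so the $i$th numerator has expected absolute value at most $\psi(y_i-y_{i-1})$. The ordered times range over a set of volume $1/j!$, so
\[
 \E\big[|Y_1|\,\one_{y\in S}\big]\le A\,(\exp_*\psi)(S-x).
\]
Also $Y_2\le e^{a_0}$, $|b(y,z)-1|\le J(t)$ and $g\le\bl\one_{B^c}$. Hence $\E[|Y|\one_{z\in S}]\le\pi(S-x)$, where
\[
 \pi(dt)=C_0\,\one_{|t|>R}\,\big((\exp_*\psi)*J^\sharp\big)(t)\,dt .
\]
By \eqref{eq:P1} and \eqref{eq:P3}, $\pi$ has mass at most $1/400$. A trial thus has range $2\delta Y_*$ and expected absolute value at most $2\delta\,\E|Y|\le\delta/4$. Lemma~\ref{lem:factory}(i) applies. It gives the correct output after at most $76Y_*$ trials in expectation.

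In one trial, the call of Step~5 has profile $\pi/Y_*$. The calls of Step~1 occur at candidates, and each candidate causes at most $19\delta(A+1)/\kappa_-$ of them in expectation. Step~3 runs its estimator $2a_0$ times in expectation, and each run makes a call at $y+t$ with probability at most $\delta$. The laws of $y-x$ and $t$ do not depend on the input. So Steps 1 and~3 have a profile of mass at most $C_R\delta$. By \eqref{eq:P2}, the calls of $\Res$ have a profile of mass at most $76/400+1/4<1/2$.

Finally, each query is made at a uniform point of $B$, at a point $y+t$, or by a direct estimator in a cube of radius $R'$ around $x$ or around one of these points. Each such point causes $O(1)$ runs of direct estimators in expectation. The expected query measure of one run is at most a constant times Lebesgue measure on its cube. This gives $\nu_0$.
\end{proof}

\begin{proposition}\label{prop:coin}
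$\Coin(f,x)$ terminates almost surely and has bias $\kappa_f(x)/(A+1)$. Its queries, including those of all recursive calls, have a profile $\nu$. If the multiplier of $f$ has $O(1)$ factors, the expected running time apart from answering queries is $O(1)$.
\end{proposition}
\begin{proof}
Let $\Res_k$ be $\Res$ with the calls of depth $k$ answered by the ideal oracle. A law on $\{\pm\delta\}$ is determined by its mean. By Lemma~\ref{lem:level} and induction, $\Res_k$ therefore terminates, has the law of the ideal oracle, and makes at most $2^{-k}$ calls of depth $k$ in expectation. With the same randomness, $\Res$ and $\Res_k$ agree unless such a call is made. Letting $k\to\infty$ shows that $\Res$ terminates almost surely and has the ideal law. Hence $\Coin$ is correct, and Lemma~\ref{lem:level} applies to every call of the actual recursion.

The queries of the whole recursion have the finite profile $\sum_{k\ge0}\nu_1^{*k}*\nu_0$. Since $\Coin$ runs $\Est$ $O(1)$ times in expectation, this gives $\nu$.

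A call whose multiplier has $F$ factors takes expected time $O(1+F)$, excluding its children. Each child has $O(1+N)$ further factors, where $N$ is the Poisson number of candidates in Step~1. Given $N$, a trial has $O(1+N)$ children in expectation. Let $F_k$ be the expected total number of factors over all calls of depth $k$. Then $F_{k+1}\le F_k/2+O(2^{-k})$, so $\sum_kF_k=O(1)$.
\end{proof}

\section{Efficiency of the algorithm}\label{sec:eff}

It remains to answer queries to $f^\circ=\lambda\one_\Lambda b_\sigma$. Computing $b_\sigma(y)$ directly would take time of order $|\Lambda|$, because every point of $\sigma$ may interact with $y$.

\begin{proposition}\label{prop:linear}
Under condition (b), the sampler outputs a sample from $\mu_{\lambda\one_\Lambda}$ in expected time $O(|\Lambda|)$.
\end{proposition}
\begin{proof}
Draw the set $\Pi$ of all candidates in $[0,1]\times\Lambda$ in advance, in order of time. Write $J(s)$ for the value of $J$ at norm $s$. Fix $k_0\ge0$ with $J(2^{k_0})\le1/2$, and let $k_1=\max(k_0+1,\lceil\log_2\ell\rceil)$. For $y\in\Lambda$, let $V_k(y)$ be the union of the dyadic cube of side $2^k$ containing $y$ and its $3^d-1$ neighbors. Let $N_k(y)$ be the number of candidates in $V_k(y)$, and put
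\[
 M(y)=1+\max_{0\le k\le k_1}\lceil2^{-kd}N_k(y)\rceil .
\]
Put $M=1$ outside $\Lambda$, where queries return $0$. By traversing the dyadic tree we store the candidates so that each dyadic cube is a contiguous block, and we compute $M$ on each unit cell. This takes time $O(|\Lambda|+|\Pi|)$. We mark accepted candidates and also list them by unit cell.

\emph{Answering a query at $y\in\Lambda$.} The factors $b(y,z)$ with $|z-y|\le2^{k_0}$ are found by scanning $V_{k_0}(y)$ in time $O(M(y))$. Their product is at most $A$. The other factors multiply to $e^\theta$, where $\theta$ is the sum of $-\phi(y,z)$ over the points $z\in\sigma$ in the shells $2^{k-1}<|z-y|\le2^k$ with $k_0<k\le k_1$. On shell $k$ we have $|\phi(y,z)|\le2J(2^{k-1})$.

The numbers $2^{kd}J(2^{k-1})$ have sum $O(\|J\|_1)$. If they all vanish, then $\theta=0$. Otherwise choose $k$ with probability $p_k$ proportional to them, in constant time from a precomputed alias table.

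If $\phi$ is repulsive, choose one of $M(y)2^{kd}$ slots uniformly, the first $N_k(y)$ of which hold the candidates in $V_k(y)$. If the slot holds a point $z\in\sigma$ in shell $k$, let $X=-\phi(y,z)M(y)2^{kd}/p_k$. Otherwise let $X=0$. Then $\E X=\theta$ and $-cM(y)\le X\le0$ for a constant $c$. With $N$ Poisson of mean $cM(y)$, the product $\prod_{i=1}^N(1+X_i/(cM(y)))$ lies in $[0,1]$ and has mean $e^\theta$.

If $\phi$ has a hard core, choose one of the $3^d2^{kd}$ unit cells of $V_k(y)$ uniformly. Let $X$ be $3^d2^{kd}/p_k$ times the sum of $-\phi(y,z)$ over the points $z\in\sigma$ that lie in this cell and in shell $k$. A cell holds $O(1)$ points of $\sigma$, so $X$ estimates $\theta$ with constant range. Lemma~\ref{lem:factory}(iii) gives a bounded nonnegative estimator of $e^\theta$.

In both cases the answer lies in $[0,q]$ for a constant $q$ depending only on $d,J,r,A,\lambda$, and it takes expected time $O(M(y))$. Given $\Pi$ and $\sigma$, answers are independent and unbiased. So the output is correct by Lemma~\ref{lem:birth} and Proposition~\ref{prop:coin}.

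\emph{Total time.} By Proposition~\ref{prop:coin}, given $\Pi$, a candidate at $x$ takes expected time $O(1+\int M(x+t)\,\nu(dt))$. Each $N_k(y)$ is Poisson with mean $O(2^{kd})$, so
\[
 \E M(y)\le O(1)+\sum_{k\ge0}2^{-kd}\sqrt{\Var N_k(y)}=O(1).
\]
Adding one candidate raises $M$ by at most $1$. Mecke's formula for the Poisson process $\Pi$ now gives
\[
 \E\sum_{(s,x)\in\Pi}\Big(1+\int M(x+t)\,\nu(dt)\Big)=O(|\Lambda|).\qedhere
\]
\end{proof}

\section{Spectral gaps and decay of correlations}\label{sec:gap}

\subsection{From correlations to a gap}

Fix a bounded Borel set $S$. For $s\in(0,1]$, let $\Gamma(s)$ be the least number $\Gamma\ge1$ such that
\begin{equation}\label{eq:Gamma}
 \iint U_f(x,y)\,f(x)h(x)\,f(y)h(y)\,dx\,dy\le(\Gamma-1)\int f\kappa_fh^2
\end{equation}
for all bounded $h$ and all $f=sg$ with $g\in\F$ vanishing outside $S$. By \eqref{eq:gnz}, this inequality says that $\Var_f(\sum_{y\in\eta}h(y))\le\Gamma\int f\kappa_fh^2$. The function $\Gamma$ is a supremum of continuous functions, so it is measurable. Since $|U|\le A^3$, we have $\Gamma(s)\le1+O_S(s)$.

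\begin{lemma}\label{lem:var}
For every $g\in\F$ vanishing outside $S$, the measure $\mu_g$ has gap $\exp(-\int_0^1\frac{\Gamma(p)-1}{p}\,dp)>0$. Moreover, for $0<s'<s\le1$,
\begin{equation}\label{eq:trickle}
 \Gamma(s)\le\Gamma(s')\exp\Big(\int_{s'}^s\frac{\Gamma(p)-1}{p}\,dp\Big).
\end{equation}
\end{lemma}
\begin{proof}
Run the birth process of $f=sg$ in a cube containing $S$. Let $u$ be bounded, or of the form $\sum_{y\in\eta}h(y)$ with $h$ bounded. With $G$ as in Lemma~\ref{lem:birth}, put
\[
 h_t(y)=G(t,\sigma_t+y)-G(t,\sigma_t),\qquad V(t)=\E\Var_{f_t}u(\sigma_t+\eta).
\]
Lemma~\ref{lem:birth} for $u^2$ gives $V(t)=\E_fu^2-\E\,G(t,\sigma_t)^2$. The quadratic variation of the martingale $G(t,\sigma_t)$ then gives
\begin{equation}\label{eq:V}
 -V'(t)=\E\int fb_{\sigma_t}\kappa_{f_t}h_t^2=\frac{\E H_t}{1-t},\qquad H_t:=\int f_t\kappa_{f_t}h_t^2 .
\end{equation}
By \eqref{eq:gnz}, $H_t$ is the covariance of $u(\sigma_t+\eta)$ and $\sum_{y\in\eta}h_t(y)$ under $\mu_{f_t}$. Since $f_t=s(1-t)gb_{\sigma_t}$, Cauchy--Schwarz gives $H_t\le\Gamma(s(1-t))\Var_{f_t}u(\sigma_t+\eta)$. Integrating \eqref{eq:V}, we obtain
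\begin{equation}\label{eq:V2}
 \Var_fu\le\frac{V(t)}{1-t}\exp\Big(\int_{s(1-t)}^s\frac{\Gamma(p)-1}{p}\,dp\Big).
\end{equation}
For the gap, take $s=1$ and $u$ bounded, and let $t\to1$. Eventually $\sigma_t=\sigma_1$, while $\kappa_{f_t}\to1$ and $h_t(y)\to\nabla_yu(\sigma_1)$. By dominated convergence $-V'(t)\to\cE_f(u)$. Since $V(1)=0$, also $V(t)/(1-t)\to\cE_f(u)$.

For \eqref{eq:trickle}, take $u=\sum_{y\in\eta}h(y)$ and $s(1-t)=s'$. By Lemma~\ref{lem:birth},
\[
 V(t)\le\Gamma(s')\,\E\int f_t\kappa_{f_t}h^2=\Gamma(s')(1-t)\int f\kappa_fh^2 .
\]
Insert this in \eqref{eq:V2}.
\end{proof}

\subsection{From a gap to integrable correlations}

We only need the gap on cubes of one size. Put
\[
 C_1=\bl A\kappa_-^{-1/2},\qquad \varepsilon(L)=\sqrt d\,\|J\|_1L^{-1/4}+\int_{|t|>\sqrt L}J(t)\,dt .
\]
Then $\int J(t)\min(1,d|t|/L)^{1/2}\,dt\le\varepsilon(L)$, and $\varepsilon(L)\to0$ as $L\to\infty$.

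\begin{proposition}\label{prop:decay}
Suppose that $\mu_g$ has gap $\gamma$ for every $g\in\F$ that vanishes outside some cube of side $L$, and that
\begin{equation}\label{eq:crit}
 4^dC_1\varepsilon(L)\le\gamma/2 .
\end{equation}
Then condition (b) holds, with $w$ determined by $d,J,A,\lambda,\gamma$ and $L$.
\end{proposition}
\begin{proof}
Fix $f\in\F$ and $x$, and choose coordinates with $x=0$. Expectations are under $\mu_f$. Put $G_y(\eta)=b_\eta(y)$ and $c(z,\eta)=f(z)b_\eta(z)$. Almost surely $c\le\bl$ and $|\nabla_zG_y|\le AJ(y-z)$. Let $\cE(\cdot,\cdot)$ be the bilinear form of $\cE_f$, and let $\cE_Q$ be the part of $\cE_f$ that comes from points of $Q$.

By \eqref{eq:gnz}, the form is well defined and closed on $\{u\in L^2(\mu_f):\cE_f(u)<\infty\}$. Gap inequalities extend to this domain by truncation. By Lemma~\ref{lem:var}, $\mu_f$ has some positive gap. The Riesz representation theorem therefore gives $v$ in the domain with
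\begin{equation}\label{eq:poisson}
 \cE(v,u)=\Cov(G_0,u)\quad\text{for all $u$ in the domain.}
\end{equation}
Let $a(z)=\E[c(z,\eta)(\nabla_zv)^2]^{1/2}$. This function lies in $L^2$ and has bounded support.

\emph{Step 1: a local energy inequality.} We claim that every cube $Q$ of side $L$ satisfies
\begin{equation}\label{eq:cacc}
 \gamma\|a\|_{L^2(Q)}\le\bl^{1/2}A\|J\|_{L^2(Q)}+C_1\int J(t)\,\|a\|_{L^2((Q+t)\setminus Q)}\,dt .
\end{equation}
Write $\eta=\zeta+\tau$ with $\tau=\eta\cap Q$, and let $\E^\zeta$ and $\Cov^\zeta$ be conditional on $\zeta$. For $y\notin Q$, let $k_y=\E^\zeta b_\tau(y)$, which is at least $\kappa_-$ by Lemma~\ref{lem:log}. Let $\E^{\zeta,y}[\,\cdot\,]=\E^\zeta[b_\tau(y)\,\cdot\,]/k_y$. This is the conditional expectation for the outside configuration $\zeta+y$.

Put $\bar v=\E^\zeta v$. Then $\nabla_y\bar v=0$ for $y\in Q$, and for $y\notin Q$
\[
 \nabla_y\bar v=\E^{\zeta,y}[\nabla_yv]+\Cov^\zeta(b_\tau(y),v)/k_y .
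\]
By Jensen's inequality $\bar v$ has finite energy. For $y\notin Q$, put $h_\zeta(y)=f(y)b_\zeta(y)\,\E^{\zeta,y}[\nabla_yv]$. Then
\[
 \E^\zeta\big[c(y,\eta)\,\nabla_yv\,\nabla_y(v-\bar v)\big]
 =f(y)b_\zeta(y)k_y\Var^{\zeta,y}(\nabla_yv)-h_\zeta(y)\Cov^\zeta(b_\tau(y),v).
\]
Drop the nonnegative first term and integrate over $y\notin Q$. With $\Phi=\int_{Q^c}h_\zeta(y)b_\tau(y)\,dy$, we get
\[
 \cE(v,v-\bar v)\ge\cE_Q(v)-\E\Cov^\zeta(\Phi,v).
\]
By \eqref{eq:poisson}, the left side equals $\E\Cov^\zeta(G_0,v)$. The conditional law $\mu_{f\one_Qb_\zeta}$ has gap $\gamma$, and its form averages to $\cE_Q$. Hence, by Cauchy--Schwarz,
\[
 \cE_Q(v)\le\E\Cov^\zeta(G_0+\Phi,v)\le\gamma^{-1}\big(\cE_Q(G_0)^{1/2}+\cE_Q(\Phi)^{1/2}\big)\,\cE_Q(v)^{1/2}.
\]
Here $\cE_Q(v)^{1/2}=\|a\|_{L^2(Q)}$ and $\cE_Q(G_0)^{1/2}\le\bl^{1/2}A\|J\|_{L^2(Q)}$. For $z\in Q$ we have $|\nabla_z\Phi|\le A\int_{Q^c}J(y-z)|h_\zeta(y)|\,dy$. Jensen's inequality, with $fb_\zeta\le\bl$ and $k_y\ge\kappa_-$, gives $\E\,h_\zeta(y)^2\le(\bl/\kappa_-)\,a(y)^2$. Two applications of Minkowski's inequality now give
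\[
 \cE_Q(\Phi)^{1/2}\le C_1\|J*(a\one_{Q^c})\|_{L^2(Q)}\le C_1\int J(t)\,\|a\|_{L^2((Q+t)\setminus Q)}\,dt .
\]
This proves \eqref{eq:cacc}.

\emph{Step 2: averaging over the position of the cube.} Let $Q_z=z+[0,L)^d$, and put $\alpha_k=\|a\|_{L^2(Q_{Lk})}$ for $k\in\mathbb Z^d$. Apply \eqref{eq:cacc} to $Q_z$, and take the $L^2$ norm over $z\in Lk+[-L,L)^d$ with respect to $L^{-d}dz$.

Each point of $Q_{Lk}$ lies in $Q_z$ for a set of such $z$ of measure $1$, so the left side is at least $\gamma\alpha_k$. Any point lies in $(Q_z+t)\setminus Q_z$ for a set of $z$ of measure at most $\min(1,d|t|/L)$. All these sets $Q_z+t$ are covered by the $4^d$ cubes $Q_{L(k+\lfloor t/L\rfloor+i)}$ with $i\in\{-1,0,1,2\}^d$. By Minkowski's inequality, $\alpha\le\beta+P\alpha$, where
\begin{align*}
 \beta_k&=\gamma^{-1}\bl^{1/2}A\,\|J\|_{L^2(Lk+[-L,2L)^d)},\\
 (P\alpha)_k&=\frac{C_1}\gamma\int J(t)\min(1,d|t|/L)^{1/2}\sum_i\alpha_{k+\lfloor t/L\rfloor+i}\,dt .
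\end{align*}
By \eqref{eq:crit}, $P$ is convolution with a nonnegative kernel of mass at most $1/2$. The sequence $\beta$ is summable because $J$ is bounded, radially nonincreasing and integrable. Since $\alpha$ is bounded, iteration gives $\alpha\le\omega:=\sum_{j\ge0}P^j\beta$. The sequence $\omega$ is summable and does not depend on $f$ or $x$.

\emph{Step 3: conclusion.} By \eqref{eq:poisson},
\[
 |\Cov(G_0,G_y)|=|\cE(v,G_y)|\le\bl^{1/2}A\int a(z)J(y-z)\,dz .
\]
Also $U_f(0,y)=\Cov(G_0,G_y)+(b(0,y)-1)\,\E[G_0G_y]$. Hence
\[
 |U_f(0,y)|\le w(y):=A^2J(y)+\bl^{1/2}A\sum_k\omega_k\,\|J(y-\cdot)\|_{L^2(Q_{Lk})}.
\]
The last norm is at most $L^{d/2}J((|y-Lk|-L)_+)$, so $w$ is integrable.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equiv}]
A uniform gap satisfies \eqref{eq:crit} for large $L$, so (a) implies (b). Together with Proposition~\ref{prop:linear}, this proves Theorem~\ref{thm:main}. Proposition~\ref{prop:coin} shows that (b) implies (c).

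Assume (c), with at most $C$ coins in expectation. Take $g\in\F$, $s\in(0,1)$ and $x$ with $g(x)>0$. For small $\epsilon>0$, compare $sg$ with $g\cdot(s+\epsilon\operatorname{sign}U_{sg}(x,\cdot))$, which also lies in $\F$. The biases of their input coins differ by at most $\epsilon$. The two runs can therefore be coupled to agree with probability at least $1-C\epsilon$. Letting $\epsilon\to0$ and using \eqref{eq:dk}, we get
\[
 \int g(y)\,|U_{sg}(x,y)|\,dy\le(A+1)C .
\]
Since $U$ is symmetric, the bound $2|h(x)h(y)|\le h(x)^2+h(y)^2$ in \eqref{eq:Gamma} gives $\Gamma(s)\le1+s(A+1)C/\kappa_-$ for every $S$. Lemma~\ref{lem:var} gives (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
(i) Let $\chi=\bl/\ls<1$ and fix $S$. As $s\to0$, the measure $\mu_{sg}$ is nonempty with probability $O_S(s)$. So $U_{sg}=b-1+O_S(s)$ and $\kappa_{sg}=1+O_S(s)$ uniformly, and \eqref{eq:Gamma} gives $\Gamma(s)\le1+\chi s+O_S(s^2)$.

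Fix $s'$ and let $y(s)\ge\Gamma(s)$ be the right side of \eqref{eq:trickle}. Then $y'\le y(y-1)/s$ almost everywhere, so $(1-1/y(s))/s$ is nonincreasing. Hence
\[
 \frac{1-1/\Gamma(s)}{s}\le\frac{1-1/\Gamma(s')}{s'}\le\chi+O_S(s').
\]
Letting $s'\to0$ gives $\Gamma(s)\le1/(1-\chi s)$. By Lemma~\ref{lem:var} there is a uniform gap $1-\chi$, and Theorem~\ref{thm:main} applies.

(ii) Let $r_0$ be the range. For $|x-y|>2r_0$ we have $|U_f(x,y)|\le|\kappa_{fb_y}(x)-\kappa_f(x)|$. The function $b_\eta(x)\in[0,1]$ depends only on the points within $r_0$ of $x$, and $fb_y=f$ at distance more than $r_0$ from $y$. So $|U_f(x,y)|\le(2r_0)^d\,\vartheta(|x-y|-2r_0)$. Since also $|U_f|\le1$, condition (b) holds, and Proposition~\ref{prop:linear} applies.
\end{proof}

\section{Repulsive potentials with an unknown gap}\label{sec:free}

Condition \eqref{eq:crit} involves cubes of a single size, so the algorithm can certify it before sampling.

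\begin{proof}[Proof of Theorem~\ref{thm:free}]
For a cube $Q$, let $\Theta(Q)$ be the supremum, over $f\le\lambda\one_Q$, of the norm of the operator with kernel $U_f$ on $L^2(Q)$. We first show that $\Theta(Q)$ can be computed to within $1/2$, in time depending only on $\phi$, $\lambda$ and the side of $Q$.

We have $U_f(x,y)=b(x,y)Z(fb_xb_y)/Z(f)-Z(fb_x)Z(fb_y)/Z(f)^2$ and $Z(f)\ge1$. The $k$th term of each of these series contains at most $(k+2)^2$ factors $b\in[0,1]$. Replace these factors, one at a time, by a step function $b'$ with $\|b-b'\|_{L^2(Q\times Q)}\le\epsilon$, which we may take to be symmetric with values in $[0,1]$. This changes $U_f$ by $O(\epsilon)$ in $L^2(Q\times Q)$, with a constant that is explicit in $\lambda$ and $|Q|$. For $b'$, the kernel is a step function. It depends on $f$ only through the integrals of $f$ over the finitely many grid cells, with an explicit Lipschitz constant. A finite search over these integrals, with the series truncated, approximates the supremum.

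For $L=1,2,\dots,\lfloor\ell\rfloor$, do the following. Consider the cubes $Q=Lk+[0,2L)^d$, $k\in\mathbb Z^d$, that meet $\Lambda$. Compute a number $\Theta_L$ between $\max_Q\Theta(Q)$ and $\max_Q\Theta(Q)+1$. For $S=Q$, \eqref{eq:Gamma} gives $\Gamma(s)\le1+s\lambda\Theta_L/\kappa_-$. Every cube of side $L$ that meets $\Lambda$ lies in such a $Q$. By Lemma~\ref{lem:var}, the gap $\gamma_L=e^{-\lambda\Theta_L/\kappa_-}$ therefore holds for every $g\le\lambda\one_\Lambda$ that vanishes outside a cube of side $L$. Stop if \eqref{eq:crit} holds for $\gamma_L$ and $L$.

Suppose the search stops. For a given $f$, the proof of Proposition~\ref{prop:decay} uses the gap $\gamma_L$ only for the functions $f\one_Qb_\zeta$. So the bound in (b) holds for all $f\le\lambda\one_\Lambda$, and the sampler uses no other activity functions. The function $w$ and the measure $\exp_*\psi$ are series of convolutions built from $J$, with geometric or factorial remainders. Their masses and tails can therefore be bounded effectively from the tail integrals of $J$. We compute parameters satisfying \eqref{eq:P1}--\eqref{eq:P3} and run the sampler, which is correct by Proposition~\ref{prop:linear}. If the search does not stop, we sample $\mu_{\lambda\one_\Lambda}$ by rejection. In both cases the output is exact.

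Now assume a uniform gap, and let $w_*$ be the function given by Theorem~\ref{thm:equiv}(b). Young's inequality gives $\Theta_L\le\|w_*\|_1+1$ for all $L$ and $\Lambda$. So \eqref{eq:crit} holds at some $L\le L_*$, where $L_*$ does not depend on $\Lambda$. If $\ell\ge L_*$, the search takes time $O(|\Lambda|)$, the parameters are bounded independently of $\Lambda$, and the sampler takes expected time $O(|\Lambda|)$. If $\ell<L_*$, the whole procedure takes expected time $O(1)$.
\end{proof}

\end{document}
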